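\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\Rep}{\underline{\mathrm{Rep}}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ord}{Ord}

\begin{document}
\title[Integral solutions of KZ equations in Deligne categories]
{Integral solutions of KZ equations in Deligne categories: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
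We give a short proof of the theorem of Etingof, Motorin, Varchenko and Zhu
that solves the Knizhnik-Zamolodchikov equations in $\Rep(GL_t)$ by
hypergeometric integrals. The duality with $\gl_{n+m}$ is constructed inside
the Deligne category, and the differential equations for the integrals are
deduced from one partial fraction identity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Knizhnik-Zamolodchikov (KZ) equations describe the flat sections of the
connection
\begin{equation}\label{KZ}
 \nabla_{KZ}=d-\hbar\sum_{1\le a<b\le N}\Omega_{ab}\,d\log(z_a-z_b),
\end{equation}
where $\Omega_{ab}$ is the Casimir operator acting in two factors of a tensor
product. For highest weight modules they are solved by the integrals of
Schechtman and Varchenko \cite{SV}. The operators $\Omega_{ab}$ also exist in
the Deligne category $\Rep(GL_t)$, $t\in\CC$, but the weight spaces on which
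those integrals are built do not.

Etingof, Motorin, Varchenko and Zhu nevertheless obtained integral formulas in
this setting. Their main result \cite[Theorems 3.7 and 4.3]{EMVZ} concerns the
space $\Hom(V_{[\lambda,\mu]},V^{*\otimes n}\otimes V^{\otimes m})$, with $t$ a
non-integer or a large integer. It says that the KZ connection on this space
is gauge equivalent to the dynamical connection on a weight space of a simple
$\gl_{n+m}$-module, that certain integrals over nested loops are flat sections
of the latter, and that they span all flat sections. We prove this for all $t$
with $t\notin\ZZ$ or $|t|\ge n+m$; see Theorems \ref{duality} and
\ref{solutions} and Corollary \ref{main}. The orthogonal duality and the
monodromy theorems of \cite{EMVZ} are separate results and are not treated here.

The proof in \cite{EMVZ} has two substantial steps, and we replace both. The
first identifies the two vector spaces by embedding them in a large exterior
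algebra for integer $t$ and interpolating a change of basis. We instead let
$\gl_{n+m}$ act on an exterior algebra in $\Rep(GL_t)$ itself. Its multiplicity
spaces are highest weight modules for a simple reason: the lowering operators
create the cups of a diagram. No bases have to be compared.

The second step is the theorem of Felder, Markov, Tarasov and Varchenko
\cite{FMTV} that the integrals satisfy the dynamical equations. Its proof uses
Kac-Moody algebras without Serre relations, the doubles of their Borel
subalgebras, and the complexes of differential forms from \cite{SV}. We do not
use that theorem. We derive the case needed here from two explicit formulas
for the integrand, Lemmas \ref{lower} and \ref{raise}, and one integration by
parts. Apart from classical facts, the only outside input to our proof is the
standard structure of walled Brauer algebras recalled in Section \ref{deligne}.

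Several ingredients are borrowed. The fermionic operators are those of Howe
\cite{How}, and their use to exchange the KZ and dynamical equations goes back
to \cite{TL,TV}. Highest weight modules were realized as multiplicity spaces in
$\Rep(S_t)$ in \cite{EA}. The plan of differentiating the integrand and
discarding exact forms is that of \cite{FMTV}. The partial fraction identity is
known in physics as the eikonal identity \cite{MP}, and the Lie property we
draw from it can also be seen as an instance of Ree's shuffle criterion
\cite{Ree}. The simple root case of Lemma \ref{raise} is the familiar
computation showing that Bethe vectors are singular \cite{SV,RV}, and the
fractions attached to non-simple roots occur in Matsuo's form of the integrand
(see \cite{MV}). The residue argument for completeness is the one in \cite{EMVZ}.

Two points in the statements of \cite{EMVZ} need adjusting. The scalar gauge
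factor has to be changed (Remark \ref{factor}). Also, the integrals can vanish
for special $\hbar$ (Example \ref{vanish}), so they span only outside a
discrete set of values of $\hbar$, which is what the argument in \cite{EMVZ}
gives. We show that at the remaining values all solutions are limits of linear
combinations of the same integrals.

Section 2 fixes notation. In Section 3 we construct the duality. In Section 4
we show that the integrals are solutions and that they are complete.

\section{Preliminaries}

\subsection{General linear Lie algebras.}
Let $E_{ab}$ be the matrix units of $\gl_N$, and put $e_a=E_{a,a+1}$,
$f_a=E_{a+1,a}$. We view $z\in\CC^N$ as a diagonal matrix, so the simple roots
are $\alpha_a(z)=z_a-z_{a+1}$. Weights are $N$-tuples with the standard inner
product. We write $L(\Lambda)$ for the simple module of highest weight
$\Lambda$, and $M[\beta]$ for a weight space of a module $M$. For a partition
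$\lambda$, the transposed partition, the Specht module and the Schur functor
are denoted by $\lambda'$, $S^\lambda$ and $\mathbb S^\lambda$.

\subsection{The Deligne category.}\label{deligne}
We refer to \cite{CW} for the category $\Rep(GL_t)$, generated by an object $V$
of dimension $t$. Morphisms between tensor products of $V$ and $V^*$ have a
basis of walled Brauer diagrams. These consist of through strands, cups
(coevaluations) and caps (evaluations), and a closed loop in a composite is
replaced by $t$. The diagrams with given source and target act as linearly
independent operators for $V=\CC^t$ when $t$ is a large integer. Hence an
identity between diagrams, with coefficients polynomial in $t$, holds for all
$t$ as soon as it holds for the vector spaces $V=\CC^t$.

The walled Brauer algebra $B_{p,q}=\End(V^{*\otimes p}\otimes V^{\otimes q})$
is generated by the flips of two like factors and the operators
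$\mathrm{coev}\circ\mathrm{ev}$ on two unlike factors. It is semisimple if
$t\notin\ZZ$ or $|t|\ge p+q$ \cite[Theorem 6.3]{CDDM}. The diagrams containing
a cap span an ideal $\mathcal J$, with quotient $\CC[S_p\times S_q]$.

Let $T=V^{*\otimes|\mu|}\otimes V^{\otimes|\lambda|}$ and $B=\End(T)$. The
indecomposable object $X=V_{[\lambda,\mu]}$ is the image of a primitive
idempotent $\mathbf e\in B$ whose class modulo $\mathcal J$ generates a left
ideal isomorphic to $S^\mu\boxtimes S^\lambda$ \cite[Section 4]{CW}. Suppose
that $B$ is semisimple and $t\ne0$. Then $B\mathbf e$ is simple and maps onto
$S^\mu\boxtimes S^\lambda$, so
\begin{equation}\label{top}
 \Hom(X,T)=B\mathbf e\cong S^\mu\boxtimes S^\lambda,
 \qquad \mathcal J\mathbf e=0 .
\end{equation}
Since $\mathrm{ev}=t^{-1}\,\mathrm{ev}\circ(\mathrm{coev}\circ\mathrm{ev})$, it
follows that \emph{every diagram with source $T$ that contains a cap vanishes
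on $X$}.

\section{KZ equations and duality}

\subsection{The two connections.}
Fix $n,m\ge0$ with $N=n+m\ge2$, and assume throughout that
\begin{equation}\label{range}
 t\notin\ZZ\quad\text{or}\quad |t|\ge N .
\end{equation}
Let $X=V_{[\lambda,\mu]}$ and
\[
 H=\Hom(X,\,V^{*\otimes n}\otimes V^{\otimes m}).
\]
We assume that $r:=n-|\mu|=m-|\lambda|\ge0$. Otherwise every diagram from $T$
to $V^{*\otimes n}\otimes V^{\otimes m}$, if there is any, contains a cap, and
$H=0$ for all non-integer and all large integer $t$.

For $a<b$ put $\epsilon_{ab}=0$ if $a\le n<b$, and $\epsilon_{ab}=1$ otherwise.
The Casimir operator $\Omega_{ab}$ is the flip of the factors $a,b$ when
$\epsilon_{ab}=1$, and is $-\mathrm{coev}\circ\mathrm{ev}$ in these factors
when $\epsilon_{ab}=0$. Thus \eqref{KZ} is a connection with fiber $H$.

A weight space of a $\gl_N$-module carries the dynamical connection
\begin{equation}\label{dyn}
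 \nabla_D=d+\hbar\sum_{a<b}E_{ba}E_{ab}\,d\log(z_a-z_b).
\end{equation}
The relevant weights are
\begin{equation}\label{weights}
 \Lambda=(t-\mu'_n,\dots,t-\mu'_1,\lambda'_1,\dots,\lambda'_m),\qquad
 \beta=(\underbrace{t-1,\dots,t-1}_{n},\underbrace{1,\dots,1}_{m}).
\end{equation}
In \cite{EMVZ} the weight $\Lambda$ is called $\gamma^\top$.

\subsection{The action of $\gl_{n+m}$.}
Consider the exterior algebra
\[
 \Fock=\ext\big(V^*\otimes\CC^{n*}\oplus V\otimes\CC^m\big)
      =(\ext V^*)^{\otimes n}\otimes(\ext V)^{\otimes m}.
\]
We call its $N$ tensor factors \emph{slots}. It is graded by the degrees
$(d_1,\dots,d_N)$ in the slots, and each component is an object of $\Rep(GL_t)$.

For $V=\CC^t$ this is the Grassmann algebra on generators $\xi_{pa}$, where
$1\le p\le t$ and $a$ is the slot. Let $\partial_{pa}$ be the corresponding odd
derivations, and define
\begin{equation}\label{action}
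\begin{aligned}
 E_{ab}&=t\delta_{ab}-\sum_p\xi_{pb}\partial_{pa}\quad(a,b\le n),&\qquad
 E_{ab}&=\sum_p\xi_{pa}\partial_{pb}\quad(a,b>n),\\
 E_{ab}&=\sum_p\partial_{pa}\partial_{pb}\quad(a\le n<b),&
 E_{ba}&=\sum_p\xi_{pb}\xi_{pa}\quad(a\le n<b).
\end{aligned}
\end{equation}
These operators satisfy the relations of $\gl_N$. Indeed, they are the usual
bilinears $E_{ab}=\sum_p\psi_{pa}\psi^*_{pb}$ in the fermions
$(\psi_{pa},\psi^*_{pa})$, taken to be $(\partial_{pa},\xi_{pa})$ for $a\le n$
and $(\xi_{pa},\partial_{pa})$ for $a>n$.

Each sum in \eqref{action} is built from multiplication, comultiplication,
$\mathrm{ev}$ and $\mathrm{coev}$. So \eqref{action} defines morphisms in
$\Rep(GL_t)$ for every $t$, and the relations persist because on each component
they are polynomial identities between diagrams. We obtain a $\gl_N$-module
\[
 M=\bigoplus_{d_1,\dots,d_N}\Hom(X,\Fock_{d_1,\dots,d_N}),
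\]
in which the summand shown has weight $(t-d_1,\dots,t-d_n,d_{n+1},\dots,d_N)$.
In particular $M[\beta]=H$.

\begin{lem}\label{casimir}
For $a<b$ we have $\Omega_{ab}=\epsilon_{ab}-E_{ba}E_{ab}$ on $H$.
\end{lem}

\begin{proof}
It suffices to compute on $\Fock_{1,\dots,1}$ with $V=\CC^t$. There
$\xi_{pa}\partial_{qa}$ is a matrix unit acting in the factor $a$. If $n<a<b$,
\[
 E_{ba}E_{ab}=\sum_p\xi_{pb}\partial_{pb}
 -\sum_{p,q}(\xi_{qa}\partial_{pa})(\xi_{pb}\partial_{qb})=1-\text{flip}.
\]
The case $a<b\le n$ is the same with $a,b$ interchanged. If $a\le n<b$, then
$E_{ba}E_{ab}=\sum_{p,q}(\xi_{pa}\partial_{qa})(\xi_{pb}\partial_{qb})
=\mathrm{coev}\circ\mathrm{ev}$.
\end{proof}

Write $M=\bigoplus_j M_j$, where $M_j$ has total degree $|\mu|+j$ in $V^*$ and
$|\lambda|+j$ in $V$.

\begin{lem}\label{highest}
$M$ is a highest weight module of highest weight $\Lambda$. It is generated by
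any nonzero vector of $M_0$.
\end{lem}

\begin{proof}
$M$ is spanned by composites
$X\hookrightarrow T\to V^{*\otimes p}\otimes V^{\otimes q}\to\Fock$. Here the
middle arrow is a diagram, and the last one sends each factor to a slot and
multiplies. A diagram with a cap contributes zero. A cup ending in the slots
$a\le n<b$ contributes the factor $\pm E_{ba}$. Hence $M_j=0$ for $j<0$, and
$M_0$ generates $M$. For $a\le n<b$ we get $E_{ab}M_0\subset M_{-1}=0$.

By \eqref{top} and Schur-Weyl duality,
\[
 M_0=\Big(\Hom(X,T)\otimes\mathrm{sgn}\otimes(\CC^{n*})^{\otimes|\mu|}
 \otimes(\CC^m)^{\otimes|\lambda|}\Big)^{S_{|\mu|}\times S_{|\lambda|}}
 \cong\mathbb S^{\mu'}(\CC^{n*})\otimes\mathbb S^{\lambda'}(\CC^m).
\]
By \eqref{action}, $\gl_n\oplus\gl_m$ acts here in the natural way, shifted by
$t$ times the trace on $\gl_n$. As $|\mu|\le n$ and $|\lambda|\le m$, this is a
nonzero simple module, and its highest weight is $\Lambda$.
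\end{proof}

\begin{thm}\label{duality}
The quotient map $M\to L(\Lambda)$ restricts to an isomorphism
$\phi:H\to L(\Lambda)[\beta]$. A function $u$ with values in
$L(\Lambda)[\beta]$ is flat for $\nabla_D$ if and only if
$\Pi\cdot\phi^{-1}(u)$ is flat for $\nabla_{KZ}$, where
\begin{equation}\label{gauge}
 \Pi(z)=\prod_{a<b\le n}(z_a-z_b)^{\hbar}\prod_{n<a<b}(z_a-z_b)^{\hbar}.
\end{equation}
\end{thm}

\begin{proof}
Let $R$ be the kernel of $M\to L(\Lambda)$. Since $t\neq0$, the unit object is
a summand of $V^*\otimes V$, so $X$ is an indecomposable summand of
$V^{*\otimes n}\otimes V^{\otimes m}$. Therefore $H$ is a simple module over
the semisimple algebra $B_{n,m}$. This algebra is generated by the
$\Omega_{ab}$, which preserve $R[\beta]$ by Lemma \ref{casimir}. So $R[\beta]$
is $0$ or $H$.

Let $x\in M_0$ be the inclusion $X\hookrightarrow T$, with the factors of $T$
placed in the slots $r+1,\dots,N-r$. By Lemma \ref{highest}, $x\notin R$. For
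$a\le r$ and $\bar a=N+1-a$ we have $E_{a\bar a}x=0$ and
$[E_{a\bar a},E_{\bar aa}]x=tx$. Operators attached to different $a$ commute.
Thus $x'=\prod_{a\le r}E_{\bar aa}\,x$ lies in $H$ and satisfies
$\prod_{a\le r}E_{a\bar a}\,x'=t^rx$. So $x'\notin R$, and $R[\beta]=0$.

The last assertion follows from Lemma \ref{casimir}, because
$d\log\Pi=\hbar\sum_{a<b}\epsilon_{ab}\,d\log(z_a-z_b)$.
\end{proof}

\begin{rem}\label{factor}
In \cite[Theorem 3.7]{EMVZ} the gauge factor is printed as
$\prod_{a<b}(z_a-z_b)^{-\hbar\beta_b}$. The difference from \eqref{gauge}
consists of a sign and of the scalar by which $\Omega_{ab}$ changes when $V^*$
is replaced by $\ext^{t-1}V$. As a check, take $n=m=1$ and
$\lambda=\mu=\emptyset$. Then $\Omega_{12}=-t$ and $E_{21}E_{12}=t$, so the two
connections coincide and no factor is needed.
\end{rem}

\section{Solutions of the dynamical equations}

Until Corollary \ref{main}, $M$ is any highest weight $\gl_N$-module, generated
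by a highest weight vector $v$ of weight $\Lambda$, and $\beta$ is any weight
of $M$.

\subsection{The weight function.}
Write $\Lambda-\beta=\alpha_{c(1)}+\dots+\alpha_{c(k)}$ and $K=\{1,\dots,k\}$.
We call $c(i)$ the \emph{color} of $i\in K$. To each $i$ attach a variable
$s_i$, the root $\nu_i=\alpha_{c(i)}$ and the operator $F_i=f_{c(i)}$. It is
convenient to add a letter $0$, with $s_0=0$ and $\nu_0=-\Lambda$.

For a word $I=(i_1,\dots,i_p)$ in distinct letters put
\[
 P_I=\frac1{(s_{i_1}-s_{i_2})\cdots(s_{i_{p-1}}-s_{i_p})},
 \qquad F_I=F_{i_1}\cdots F_{i_p}\quad(\text{if }0\notin I).
\]
For a word with one letter, $P_I=1$. Concatenation of words is written as
juxtaposition. For $S\subset K$ let $\Ord(S)$ be the set of words that use each
letter of $S$ once. The weight function is
\[
 w_S=\sum_{I\in\Ord(S)}P_{I0}\,F_Iv,\qquad w_\emptyset=v .
\]

We use the following identity. Let $j$ be a letter not in $I=(i_1,\dots,i_p)$,
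and put $g_q=1/(s_j-s_{i_q})$ for $1\le q\le p$ and $g_0=g_{p+1}=0$. Then for
$1\le q\le p+1$,
\begin{equation}\label{insert}
 P_{(i_1,\dots,i_{q-1},\,j,\,i_q,\dots,i_p)}=(g_q-g_{q-1})\,P_I .
\end{equation}
For $q=1$ and $q=p+1$ this is immediate. For other $q$ it is the partial
fraction expansion $\frac{x-y}{(x-s)(s-y)}=\frac1{s-y}-\frac1{s-x}$.

For $a<b$ let $\Ch_{ab}(S)$ be the set of words in $S$ whose colors are
$b-1,b-2,\dots,a$, in this order. We call such words \emph{chains}. The roots
of a chain add up to the root $z\mapsto z_a-z_b$.

\begin{lem}\label{lower}
For every $h\in\CC^N$,
\[
 \Big(\sum_{i\in K}\nu_i(h)s_i\Big)w_K
 =\sum_{a<b}(h_a-h_b)\,E_{ba}\sum_{I\in\Ch_{ab}(K)}P_I\,w_{K\setminus I}.
\]
\end{lem}

\begin{proof}
For $I=(i_1,\dots,i_k)\in\Ord(K)$ and $i_{k+1}=0$, summation by parts gives
\[
 \sum_{i\in K}\nu_i(h)s_i
 =\sum_{p=1}^k(\nu_{i_1}+\dots+\nu_{i_p})(h)\,(s_{i_p}-s_{i_{p+1}}).
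\]
The $p$-th term cancels one denominator of $P_{I0}$ and so cuts the word in
two. Hence the left side of the lemma equals
\[
 \sum_{\emptyset\ne S\subset K}\Big(\sum_{i\in S}\nu_i(h)\Big)Q_S\,w_{K\setminus S},
 \qquad Q_S=\sum_{I\in\Ord(S)}P_IF_I\in U(\gl_N).
\]
Regard $Q_S$ for a moment as a polynomial in free noncommuting symbols $F_i$.
For $j\notin S$, collecting the coefficient of each $g_q$ in \eqref{insert}
gives
\[
 Q_{S\cup j}=\sum_{i\in S}\frac1{s_j-s_i}\;Q_S\big|_{F_i\mapsto[F_j,F_i]} .
\]
By induction $Q_S$ is a Lie polynomial. Its value therefore lies in $\gl_N$,
and may be computed by multiplying $N\times N$ matrices. The matrix product
$F_I$ equals $E_{ba}$ if $I\in\Ch_{ab}(K)$, and is zero if $I$ is not a chain.
\end{proof}

For a word $I$ in $S\subset K$ put
\[
 A_I(S)=-\sum_{i\in I}\ \sum_{j\in(S\setminus I)\cup\{0\}}
 \frac{(\nu_i,\nu_j)}{s_i-s_j}.
\]

\begin{lem}\label{raise}
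For $a<b$ and $S\subset K$,
\[
 E_{ab}\,w_S=\sum_{I\in\Ch_{ab}(S)}P_I\,A_I(S)\,w_{S\setminus I}.
\]
\end{lem}

\begin{proof}
We use induction on $b-a$, starting with $E_{a,a+1}=e_a$. Applied to a monomial
$F_Jv$, the operator $e_a$ deletes a letter $j$ of color $a$, with coefficient
$-\sum_i(\nu_j,\nu_i)$, where $i$ runs over the letters to the right of $j$ in
$J0$. Fix $j$ and the remaining word $I0=(i_1,\dots,i_p)$, so that $i_p=0$. Sum
over the $p$ positions that $j$ could have occupied. By \eqref{insert}, the
coefficient of $F_Iv$ is
\[
 -P_{I0}\sum_{q=1}^p(g_q-g_{q-1})\sum_{l\ge q}(\nu_j,\nu_{i_l})
 =-P_{I0}\sum_{l=1}^pg_l\,(\nu_j,\nu_{i_l})=P_{I0}\,A_j(S).
\]
Summing over $I$ and $j$ proves the formula for $e_a$.

Next use $E_{a,b+1}=E_{ab}e_b-e_bE_{ab}$. The chains in $\Ch_{a,b+1}(S)$ are the
words $jI$ with $j\in S$ of color $b$ and $I\in\Ch_{ab}(S)$. By induction,
\[
 E_{a,b+1}w_S=\sum_{jI}P_I\big(A_j(S)A_I(S\setminus j)
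 -A_I(S)A_j(S\setminus I)\big)\,w_{S\setminus jI}.
\]
Put $A'=A_I(S\setminus j)$, $A''=A_j(S\setminus I)$ and $g=1/(s_j-s_{i_1})$,
where $i_1$ is the first letter of $I$. We have $(\nu_j,\nu_{i_1})=-1$, and
$\nu_j$ is orthogonal to the other roots of $I$. So $A_j(S)=A''+g$ and
$A_I(S)=A'-g$, and the expression in parentheses is
\[
 (A''+g)A'-(A'-g)A''=g\,(A'+A'')=g\,A_{jI}(S).
\]
Since $gP_I=P_{jI}$, this completes the induction.
\end{proof}

\subsection{Integral formulas.}
Define
\[
 \Phi=\prod_{i\in K}s_i^{-(\nu_i,\Lambda)}
 \prod_{1\le i<j\le k}(s_i-s_j)^{(\nu_i,\nu_j)},\qquad
 \Psi=\exp\Big(\hbar\sum_{i\in K}\nu_i(z)s_i\Big)\Phi^{-\hbar}.
\]
Let $\gamma_l$ be the curve of points at distance $l$ from the ray
$[0,\infty)$, oriented counterclockwise. For $J=(j_1,\dots,j_k)\in\Ord(K)$ let
$\Gamma_J$ be the product of nested loops $s_{j_q}\in\gamma_{k+1-q}$. Thus
$s_{j_k}$ runs over the innermost loop. Put
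\begin{equation}\label{integral}
 u_J=\int_{\Gamma_J}\Psi\,w_K\,ds_1\cdots ds_k\ \in M[\beta].
\end{equation}
Up to nonzero constants these are the integrals of \cite[Theorem 4.3]{EMVZ}:
the logarithmic form $\omega$ used there equals
$w_K\,ds_1\wedge\dots\wedge ds_k$.

On $\Gamma_J$ all the $s_i$ and $s_i-s_j$ have modulus at least $1$. Moreover
$s_i\notin[0,\infty)$, and $s_i-s_j\notin[0,\infty)$ when $s_i$ is on the outer
of the two loops. So we may fix a branch of $\log\Phi$ on $\Gamma_J$, and it is
$O(\log(2+|s|))$. Put $y=\hbar z$ and
\[
 \mathcal D=\{y\in\CC^N:\ \mathrm{Re}(y_a-y_{a+1})<0\ \text{ for all }a\}.
\]
The integrand and its derivatives decay exponentially, locally uniformly in
$(y,\hbar)\in\mathcal D\times\CC$. Hence $u_J$ is holomorphic in $(y,\hbar)$ on
this set. We may differentiate under the integral, and integrate by parts
without boundary terms.

\begin{thm}\label{solutions}
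Consider $\nabla_D$ with fiber $M[\beta]$ on the region $\hbar z\in\mathcal D$,
where $\hbar\ne0$.
\begin{enumerate}
\item Every $u_J$ is a flat section.
\item For $\hbar$ outside a closed discrete set $Z\subset\CC$, the $u_J$ span
the space of flat sections.
\item For every $\hbar\neq 0$, each flat section is a limit, as
$\hbar'\to\hbar$ with $y$ fixed, of linear combinations of the
$u_J(y,\hbar')$. The coefficients are meromorphic in $\hbar'$ and independent
of $y$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Put
\[
 Y_{ab}=\sum_{I\in\Ch_{ab}(K)}\int_{\Gamma_J}\Psi\,P_I\,w_{K\setminus I}\,ds .
\]
For $I\in\Ch_{ab}(K)$ let $\partial_I=\sum_{i\in I}\partial/\partial s_i$. This
vector field translates the variables of the chain together, so it kills
$P_I\,w_{K\setminus I}$. Also
\[
 \partial_I\Psi=\hbar\big(z_a-z_b+A_I(K)\big)\Psi,
\]
since the terms with both indices in $I$ cancel in pairs. Integrate
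$\partial_I(\Psi P_Iw_{K\setminus I})$ over $\Gamma_J$ and sum over $I$. By
Lemma \ref{raise} the result is
\[
 (z_a-z_b)\,Y_{ab}+E_{ab}u_J=0 .
\]
Now differentiate \eqref{integral} with respect to $z$ in the direction $h$.
Lemma \ref{lower} gives
\[
 \partial_hu_J=\hbar\sum_{a<b}(h_a-h_b)E_{ba}Y_{ab}
 =-\hbar\sum_{a<b}\frac{h_a-h_b}{z_a-z_b}\,E_{ba}E_{ab}\,u_J ,
\]
which says that $\nabla_Du_J=0$.

(2) Fix $y^0\in\mathcal D$ and set $\hbar=0$ in $u_J(y^0,\hbar)$. The integrand
becomes single-valued. As a function of $s_{j_k}$, the fraction $P_{I0}$ has no
pole inside $\gamma_1$ unless $I=I'j_k$. In that case it has a simple pole at
$0$ with residue $P_{I'0}$. Integrating from the innermost loop outwards, we
find
\[
 u_J(y^0,0)=(2\pi\mathrm i)^k\,F_Jv .
\]
These vectors span $M[\beta]$. Choose orderings $J$ for which they form a
basis, and let $U(y,\hbar)$ be the square matrix whose columns are the
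corresponding $u_J$. The function $\det U(y^0,\hbar)$ is entire and nonzero at
$\hbar=0$. Let $Z$ be its zero set. A flat section is determined by its value
at $y^0$, so for $\hbar\notin Z$ the columns of $U$ are a basis of flat sections.

(3) For $\hbar\notin Z$ the matrix $G=U(y,\hbar)\,U(y^0,\hbar)^{-1}$ satisfies
\[
 dG=-\hbar\sum_{a<b}d\log(y_a-y_b)\,E_{ba}E_{ab}\,G,\qquad G(y^0)=1 .
\]
On the segment from $y^0$ to $y$, which lies in $\mathcal D$, this is a linear
ordinary differential equation whose coefficients are entire in $\hbar$. So $G$
extends holomorphically to $\mathcal D\times\CC$. The extension satisfies the
same equation and initial condition, and is therefore a fundamental matrix for
every $\hbar$.
\end{proof}

Taking $M=L(\Lambda)$ and applying Theorem \ref{duality}, we obtain the
integral formulas in the Deligne category.

\begin{cor}\label{main}
Let $t\notin\ZZ$ or $|t|\ge n+m$, let $\hbar\ne0$, and let $\Lambda,\beta$ be
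as in \eqref{weights}. In the region $\mathrm{Re}\,\hbar(z_a-z_{a+1})<0$,
$1\le a<N$, the integrals
\[
 \Pi(z)\,\phi^{-1}\int_{\Gamma_J}
 \exp\Big(\hbar\sum_{i=1}^k(z_{c(i)}-z_{c(i)+1})s_i\Big)\,
 \Phi^{-\hbar}\,w_K\,ds_1\cdots ds_k,\qquad J\in\Ord(K),
\]
converge and solve the KZ equations with values in
$\Hom(V_{[\lambda,\mu]},V^{*\otimes n}\otimes V^{\otimes m})$. They span all
solutions for $\hbar$ outside a closed discrete set. For $\hbar$ in that set,
all solutions are limits of their linear combinations, as in Theorem
\ref{solutions}(3).
\end{cor}

\begin{ex}\label{vanish}
The exceptional set cannot be dropped. Let $n=m=1$ and $\lambda=\mu=\emptyset$.
Then $\dim H=1$, $k=1$, and the only integral is
\[
 \int_{\gamma_1}e^{\hbar(z_1-z_2)s}\,s^{\hbar t-1}\,ds\cdot f_1v .
\]
By Hankel's formula it is a nonzero constant times
$\Gamma(1-\hbar t)^{-1}(z_1-z_2)^{-\hbar t}f_1v$. It vanishes when $\hbar t$ is
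a positive integer. The matrix $G$ from the proof of Theorem \ref{solutions}(3)
divides out the gamma factor and recovers the solution $(z_1-z_2)^{-\hbar t}f_1v$.
\end{ex}

\end{document}
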